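\documentclass[leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\ot}{\otimes}
\newcommand{\epsi}{\varepsilon}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
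\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Vertex operator algebras with Haagerup fusion rules\\ below effective central charge sixteen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arhancet proved that exactly two positive strongly rational vertex operator algebras of central charge eight have a module category braided equivalent to the Haagerup center $Z(\cH_3)$. We show that these two are the only strongly rational vertex operator algebras of effective central charge less than sixteen with the fusion rules of $Z(\cH_3)$. Nothing is assumed about the central charge, the signs of the conformal weights, the modular data or the associators, and the bound sixteen is optimal. We prove two results of independent interest on the way. First, $Z(\cH_3)$ and one Galois conjugate are the only modular categories with these fusion rules. Second, a holomorphic $C_2$-cofinite vertex operator algebra without vectors of negative weight is of CFT type. It follows that every strongly rational realization of $Z(\cH_3)$, at any central charge, is positive.
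\end{abstract}

\tableofcontents

\section{Introduction}

The Morita class of the even parts of the Haagerup subfactor contains two inequivalent unitary fusion categories of rank six, $\cH_2$ and $\cH_3$ \cite{GrS12}. Both have the fusion rules
\begin{equation}
\label{eq:HI}
\alpha^3\cong \one,\qquad \alpha\rho\cong\rho\alpha^2,\qquad \rho^2\cong \one\oplus\rho\oplus\alpha\rho\oplus\alpha^2\rho ,
\end{equation}
and $\rho$ has dimension $d=\frac{3+\sqrt{13}}2$. Evans and Gannon \cite{EvG11} proposed to realize their common center $Z(\cH_3)$ by a vertex operator algebra of central charge eight. Constructions were given by Jiao \cite{Jia26}, Riesen \cite{Rie26} and Huang \cite{Hua26}. Call a vertex operator algebra \emph{positive} if its simple nonvacuum modules have positive lowest weights. Arhancet obtained the following classification \cite[Theorem 1.5]{ArhI}, whose existence part is \cite[Theorem 6.1]{ArhIII}.

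\begin{thm}[Arhancet]
\label{thm:arhancet}
Up to isomorphism, there are exactly two positive strongly rational vertex operator algebras $U$ of central charge eight with a braided equivalence $\Rep(U)\cong Z(\cH_3)$.
\end{thm}

We denote them by $U_{\mathrm I}$ and $U_{\mathrm{II}}$. Their currents form $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, with levels $(1,39)$ and $(3,13)$, and they are called $S^\natural$ and $S$ in \cite{ArhI}.

Theorem \ref{thm:arhancet} prescribes the central charge, the signs of the weights and the whole braided category. Positivity is weakened, but not removed, in \cite[Remark 12.6]{ArhI}, where three nonvacuum modules remain that might have lowest weight zero. We show that the fusion rules and a bound on the growth of the characters suffice. We say that a modular category, or a strongly rational vertex operator algebra, has \emph{Haagerup fusion rules} if its fusion ring is isomorphic to that of $Z(\cH_3)$ as a based ring. The effective central charge is $\tilde c=c-24h_{\min}$, where $h_{\min}$ is the least weight occurring in a simple module.

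\begin{thm}
\label{thm:main}
Let $V$ be a strongly rational vertex operator algebra with Haagerup fusion rules and $\tilde c<16$. Then $V$ is isomorphic to $U_{\mathrm I}$ or to $U_{\mathrm{II}}$.
\end{thm}

The bound is optimal, since $U_{\mathrm I}\ot V_{E_8}$ has Haagerup fusion rules and $\tilde c=16$. The proof reduces Theorem \ref{thm:main} to Theorem \ref{thm:arhancet} in three steps. The first is categorical and assumes no unitarity. Let $Z(\cH_3)^\sigma$ be the conjugate of $Z(\cH_3)$ under a field automorphism $\sigma$ with $\sigma(\sqrt{13})=-\sqrt{13}$.

\begin{thm}
\label{thm:category}
Up to ribbon equivalence, there are exactly two modular categories with Haagerup fusion rules, namely $Z(\cH_3)$ and $Z(\cH_3)^\sigma$.
\end{thm}

In particular, $Z(\cH_3)$ is determined by its modular data. The analogous statement is false for the Haagerup--Izumi categories of $\Z_{15}$ \cite[Corollary 5.9]{GSY26}. The identifications of module categories with $Z(\cH_3)$ in \cite{Rie26,ArhIII} start from \'etale algebras supplied by a known embedding in a lattice algebra. Here no such algebra is given. The main point is to construct one from the modular data (Proposition \ref{prop:algebra}), by determining one row of a $12\times12$ associator.

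The second step concerns arbitrary holomorphic algebras.

\begin{thm}
\label{thm:holomorphic}
Let $H=\bigoplus_{n\geq0}H_n$ be a simple, rational, $C_2$-cofinite vertex operator algebra whose only simple module is $H$. Then $H_0=\C\one$.
\end{thm}

The algebra $H_0$ is local \cite{DoM04b}, and its Frobenius structure and socle have been studied in \cite{MaY13,Yam26}. If $H_0\neq\C\one$, we find a current which acts nontrivially on the socle. We then build a $q$-series with nonnegative coefficients whose modular transformation forces it to take negative values. Applied to the Lagrangian algebras of $Z(\cH_3)$, this gives the following.

\begin{cor}
\label{cor:positive}
Let $V$ be a strongly rational vertex operator algebra such that $\Rep(V)$ is tensor equivalent to $Z(\cH_3)$. Then $V$ is positive and $c\in8\Z_{>0}$. If $c=8$, then $V\cong U_{\mathrm I}$ or $V\cong U_{\mathrm{II}}$.
\end{cor}

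Thus the whole bulk genus of $Z(\cH_3)$ at central charge eight, in the sense of \cite{MoR24}, has two elements. It was known that the weights are nonnegative when the module category is pseudo-unitary \cite[Proposition 2.5]{GaR26}. What is new in the first assertion is their strict positivity.

The third step shows that a strongly rational realization of $Z(\cH_3)^\sigma$ has $\tilde c\geq16$ (Proposition \ref{prop:conjugate}).

\paragraph{Computations.} Theorem \ref{thm:arhancet} is computer-assisted. We use it only at the very end, to identify the two algebras. All the calculations of this paper can be followed by hand.

\paragraph{Structure of the paper.} Section \ref{sec:prelim} recalls the fusion rules and the facts on indicators that we use. Section \ref{sec:data} derives the modular data from the fusion rules. Section \ref{sec:algebra} constructs the \'etale algebra, and Section \ref{sec:recognition} proves Theorem \ref{thm:category}. Section \ref{sec:holomorphic}, which is independent of the others, proves Theorem \ref{thm:holomorphic}. Section \ref{sec:classification} proves Theorem \ref{thm:main} and Corollary \ref{cor:positive}.

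\section{Preliminaries}
\label{sec:prelim}

\subsection{The modular data and the fusion rules}

Put $\xi=\e^{2\pi\ii/3}$, $\zeta=\e^{2\pi\ii/13}$ and $\beta=1/\sqrt{13}$. Let $\chi$ be the Legendre symbol modulo $13$. We shall often use
\[
d^2=3d+1,\qquad \sqrt{13}=2d-3,\qquad \sum_{l=1}^6\zeta^{el^2}=\frac{-1+\chi(e)\sqrt{13}}2\quad(13\nmid e).
\]
As in \cite{EvG11,ArhI}, the simple objects of $Z(\cH_3)$ are the unit $0$, an object $b$, the four elements of $\cG=\{a,c_0,c_1,c_2\}$, and $d_1,\ldots,d_6$. All are self-dual. For $g,g'\in\cG$, and with $\kappa$ the transposition $(c_1\,c_2)$, the normalized $S$-matrix is
\begin{equation}
\label{eq:S}
\begin{gathered}
S_{00}=S_{bb}=\tfrac16-\tfrac\beta2,\qquad S_{0b}=\tfrac16+\tfrac\beta2,\qquad S_{0g}=S_{bg}=\tfrac13,\qquad S_{0d_l}=-S_{bd_l}=\beta,\\
S_{gg'}=\delta_{g',\kappa(g)}-\tfrac13,\qquad S_{gd_l}=0,\qquad S_{d_ld_m}=-\beta(\zeta^{lm}+\zeta^{-lm}).
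\end{gathered}
\end{equation}
The twists are
\begin{equation}
\label{eq:T}
\theta_0=\theta_b=\theta_a=\theta_{c_0}=1,\qquad \theta_{c_1}=\xi,\qquad \theta_{c_2}=\xi^2,\qquad \theta_{d_l}=\zeta^{6l^2},
\end{equation}
and $(S\operatorname{diag}\theta)^3=\id$. The dimensions are $\Delta_b=3d+1$, $\Delta_g=3d+2$ and $\Delta_{d_l}=3d$. The objects $0\oplus b\oplus2a$ and $0\oplus b\oplus2c_0$ carry Lagrangian algebras \cite[Remark 2.1]{ArhI}.

We fix $\sigma\in\operatorname{Aut}(\C)$ with $\sigma(\xi)=\xi$ and $\sigma(\zeta)=\zeta^{-2}$. Then $\sigma(\beta)=-\beta$ and $\sigma(\theta_{d_l})=\zeta^{l^2}$.

In the fusion ring, write $1$ for the unit and $\Omega$ for the sum of the eleven other simple objects. Extend the notation $d_l$ to $l\in\Z_{13}$ by $d_{-l}=d_l$ and $d_0=b-1$. For $\cG=\{g,g',g'',g'''\}$ and $l,m\neq0$, we have
\begin{equation}
\label{eq:fusion}
\begin{gathered}
b^2=\Omega+1,\qquad bg=\Omega+g,\qquad bd_l=\Omega-d_l,\qquad gd_l=\Omega,\\
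g^2=\Omega+1+b+g,\qquad gg'=\Omega+g''+g''',\qquad d_ld_m=\Omega-d_{l+m}-d_{l-m}.
\end{gathered}
\end{equation}
These rules are checked on the characters $i\mapsto S_{ij}/S_{0j}$, which vanish on $\Omega$ for $j\neq0,b$. Every permutation of $\cG$, and every map $d_l\mapsto d_{ul}$ with $u\in\Z_{13}^\times$, is an automorphism of the fusion ring.

\subsection{Indicators and eigenvalues of the braiding}

The indicator $\nu_n(X)$ is the trace of the rotation of $\Hom(\one,X^{\ot n})$, an operator of order dividing $n$. We use two formulas of Ng and Schauenburg \cite[Theorems 7.5 and 4.1]{NgS07}. In a modular category,
\begin{equation}
\label{eq:FS}
\nu_n(i)=\sum_{j,k}N_{jk}^i\,S_{0j}S_{0k}\,\theta_j^n\theta_k^{-n}.
\end{equation}
In a spherical fusion category $\cD$, with forgetful functor $F\colon Z(\cD)\to\cD$,
\begin{equation}
\label{eq:FS-center}
\nu_n(X)=\frac1{\dim\cD}\sum_{k\in\operatorname{Irr}Z(\cD)}\dim\Hom(F(k),X)\,\Delta_k\theta_k^n .
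\end{equation}
In a modular category, the eigenvalues of the braiding on $\Hom(k,i\ot i)$ are $\pm\theta_i^{-1}\sqrt{\theta_k}$. Their multiplicities are given by a formula which involves only the modular data \cite{BJT18,NRW24}.

\subsection{Vertex operator algebras}

Strongly rational means simple, self-contragredient, rational, $C_2$-cofinite and of CFT type. For such an algebra $V$, the category $\Rep(V)$ is modular. The group $\mathrm{SL}_2(\Z)$ acts on the trace functions of the simple modules. Its generators act by $\e^{-2\pi\ii c/24}\operatorname{diag}\theta$ and, up to a sign, by the normalized $S$-matrix of $\Rep(V)$ \cite{Zhu96,Hua08,DLN15}. The Lie algebra $V_1$ is reductive of rank at most $\tilde c$ \cite{DoM04}.

\section{The fusion rules determine the modular data}
\label{sec:data}

Modular data of rank twelve have been studied by computer in \cite{NRW23}. For our fusion ring there is a direct argument.

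\begin{prop}
\label{prop:data}
Let $\cC$ be a modular category with Haagerup fusion rules. Its dimensions are either the numbers $\Delta_i$ or the numbers $\sigma(\Delta_i)$. In the first case, after relabelling by an automorphism of the fusion ring, its modular data are \eqref{eq:S} and \eqref{eq:T}, and $\nu_2(b)=\nu_3(b)=1$.
\end{prop}

\begin{proof}
Let $S'$ be the normalized $S$-matrix of $\cC$. In this proof $\theta_i$ denotes the twists of $\cC$. The columns of $S'$ are unit vectors proportional to the characters of the fusion ring. Hence $S'_{ij}=\pm S_{i,\pi(j)}$ for a permutation $\pi$, with a sign depending on $j$. Dimensions do not vanish, so $\pi(0)\in\{0,b\}$. This is the first assertion.

Suppose that $\pi(0)=0$. Then $S'_{0j}=S'_{j0}=S_{0j}$, so all signs are positive and $\pi$ preserves dimensions. By symmetry of $S'$, it differs from $S$ only in that $\kappa$ is replaced by a permutation $\kappa'$ of $\cG$ with $\kappa'^2=1$, and $\zeta^{lm}$ by $\zeta^{rlm}$ for some $r\in\Z_{13}^\times$.

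We apply the balancing equation $\theta_i\theta_jS'_{ij}/S'_{00}=\sum_kN_{ij}^k\Delta_k\theta_k$. Put
\[
\gamma_n=\sum_{k\neq0}S_{0k}\theta_k^n .
\]
The pair $(g,d_l)$ gives $\gamma_1=0$, so the terms $\Omega$ in \eqref{eq:fusion} contribute nothing. The pair $(b,g)$ then gives $\theta_b=1$. The pairs in $\cG$ give
\[
3S'_{gg}\theta_g^2=1+\theta_g,\qquad 3S'_{gg'}\theta_g\theta_{g'}=\theta_{g''}+\theta_{g'''} .
\]
The twists are roots of unity. By the first equation, $\theta_g=1$ if $\kappa'$ fixes $g$, and $\theta_g\in\{\xi,\xi^2\}$ otherwise. If $\kappa'$ fixes $g$ and $g'$, the second gives $\theta_{g''}+\theta_{g'''}=-1$. If $\kappa'$ exchanges them, it gives $\theta_{g''}=\theta_{g'''}=\theta_g\theta_{g'}$. Thus the twists on $\cG$ are, up to order,
\[
\text{(A)}\quad 1,1,\xi,\xi^2\qquad\text{or}\qquad\text{(B)}\quad \xi,\xi,\xi^2,\xi^2 .
\]

Put $t_l=\theta_{d_l}$ for $l\neq0$ and $t_0=1$. The pair $(d_l,d_m)$ gives
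\[
t_{l+m}+t_{l-m}=t_lt_m(\zeta^{rlm}+\zeta^{-rlm}).
\]
Two numbers of modulus one are determined, up to order, by their sum if it is nonzero. Hence $t_{l+1}t_{l-1}=t_l^2t_1^2$ and $t_1^2=\zeta^{\pm r}$. By induction $t_l=t_1^{l^2}$ for $0\leq l\leq13$, so $t_1$ has odd order. Therefore $t_l=\zeta^{el^2}$ with $2e=\pm r$.

Now $0=\gamma_1=\frac16+\frac13\sum_g\theta_g+\frac12\chi(e)$. So $\chi(e)=-1$ in case (A) and $\chi(e)=1$ in case (B). By \eqref{eq:FS} and the first three rules in \eqref{eq:fusion},
\[
\nu_n(b)=|\gamma_n|^2+2S_{00}S_{0b}+\tfrac49-\tfrac6{13}=|\gamma_n|^2 ,
\]
since $S_{00}S_{0b}=\frac1{117}$. As $\chi(3)=1$, we have $\gamma_3=\frac12(3+\chi(e))$. Case (B) would give $\nu_3(b)=4$, although $\Hom(\one,b^{\ot3})$ is a line. So we are in case (A). After relabelling, $\kappa'=\kappa$ and $e=6$, whence $r=\pm1$. Finally, for the twists \eqref{eq:T},
\begin{equation}
\label{eq:gamma}
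\gamma_2=\gamma_3=1 .
\end{equation}
This gives the last assertion.
\end{proof}

\section{The algebra $0\oplus b$}
\label{sec:algebra}

In this section and the next, $\cC$ is any modular category with the modular data \eqref{eq:S} and \eqref{eq:T}.

\begin{prop}
\label{prop:algebra}
The object $A=0\oplus b$ of $\cC$ has the structure of a connected \'etale algebra.
\end{prop}

\subsection{The endomorphisms of $b\ot b$}

Since $\nu_2(b)=\nu_3(b)=1$, we can draw $b$ as an unoriented strand with a rotation invariant trivalent vertex. By \eqref{eq:fusion}, the algebra $\End(b\ot b)$ is commutative, with one minimal idempotent $P_m$ for each simple object $m$, and $\tr P_m=\Delta_m$. We normalize the vertex so that the composite $b\ot b\to b\to b\ot b$ is $\sI=P_b$. Let $\sE=\Delta_bP_0$ be the cap followed by the cup. Let $R=\sum_mR_mP_m$ be the braiding.

\begin{lemma}
\label{lem:R}
We have $R_0=R_b=R_a=R_{c_0}=1$, $R_{c_1}=\xi^2$, $R_{c_2}=\xi$ and $R_{d_l}=-\zeta^{3l^2}$.
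\end{lemma}

\begin{proof}
Write $R_m=\epsi_m\sqrt{\theta_m}$, where the square root has odd order and $\epsi_m=\pm1$. We have $\epsi_0=\nu_2(b)=1$. The signs depend only on the modular data, which are invariant under the exchange of $a$ and $c_0$. Hence $\epsi_a=\epsi_{c_0}$.

Now use $\sum_m\Delta_mR_m=\tr R=\theta_b\Delta_b=3d+1$. Since $\xi\notin\Q(\zeta)$, we get $\epsi_{c_1}=\epsi_{c_2}$. Then $\sum_l\epsi_{d_l}\zeta^{3l^2}$ lies in $\Q(\sqrt{13})$, so the six signs $\epsi_{d_l}$ have a common value $\epsi$. Put $u=2\epsi_a-\epsi_{c_1}$. As $3d\sum_l\zeta^{3l^2}=3d+3$, the equation reads
\[
1+(3d+1)\epsi_b+(3d+2)u+(3d+3)\epsi=3d+1 .
\]
Since $d$ is irrational, $\epsi_b+u+\epsi=1$ and $u+2\epsi=-1$. The only solution is $\epsi=-1$ and $\epsi_b=u=1$. Hence $\epsi_a=\epsi_{c_1}=1$.
\end{proof}

Let $r$ be the rotation of diagrams in $\End(b\ot b)$ by a quarter turn. Then $r(\sE)=\id$ and $r(R)=R^{-1}$. Since all simple objects are self-dual, $r^2$ fixes each $P_m$, so $r^2=1$. The symmetric form $\langle f,f'\rangle=\tr(ff')$ is invariant under $r$. Writing $R$ also for multiplication by $R$, we have
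\begin{equation}
\label{eq:hexagon}
r\circ R\circ r=R^{-1}\circ r\circ R^{-1}.
\end{equation}
Indeed, identify $\End(b\ot b)$ with $\Hom(\one,b^{\ot4})$. The braid generators $\sigma_1$ and $\sigma_3$ act by the same operator $R^{\pm1}$, and $\sigma_2=r\sigma_1r$. Since $\theta_b=1$, we have $r=\sigma_1\sigma_2\sigma_3$. This gives \eqref{eq:hexagon}.

Put
\[
\sH=r(\sI)=\sum_m\lambda_mP_m .
\]
This is the diagram with two vertical strands joined by a rung. We shall determine the $\lambda_m$.

\subsection{The relations}

\begin{lemma}
\label{lem:linear}
There is $p\in\C$ such that $\lambda_0=1$, $\lambda_b=1-p$, $\lambda_{d_l}=-p$ for all $l$, $\lambda_{c_1}=\lambda_{c_2}$, and
\begin{equation}
\label{eq:linear}
(3d+2)(1+\lambda_a+\lambda_{c_0}+2\lambda_{c_1})=(21d+1)p,\qquad
(3d+2)(\lambda_a+\lambda_{c_0}-\lambda_{c_1})=-1-2p .
\end{equation}
Moreover $3dp\in\{1,d^4\}$.
\end{lemma}

\begin{proof}
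From $\langle\sH,\sE\rangle=\langle\sI,\id\rangle=\Delta_b$ we get $\lambda_0=1$. For a simple object $n$, encircle both strands of $\sH$ by a loop labelled $n$ and take the trace. The value is
\[
\Xi_n=\sum_m\lambda_m\frac{S_{mn}}{S_{00}} .
\]
The same diagram is a loop labelled $n$ with two parallel meridians labelled $b$, joined by an edge. Cut this edge, and cut the loop between the meridians. This gives $\Xi_n=\tr(\eta'\eta)$, where $\eta\colon n\to b\ot n$ and $\eta'\colon b\ot n\to n$ each contain one meridian.

By \eqref{eq:fusion}, $d_l$ does not occur in $b\ot d_l$. Hence $\Xi_{d_l}=0$, that is,
\[
\lambda_b-1+\sum_{m=1}^6\lambda_{d_m}(\zeta^{lm}+\zeta^{-lm})=0\qquad(l\neq0).
\]
So the even function on $\Z_{13}$ with values $\lambda_b-1$ at $0$ and $\lambda_{d_m}$ at $\pm m$ is constant. Call its value $-p$.

Next, $\tr\sH=\langle\sI,\sE\rangle=0$, which is the first equation in \eqref{eq:linear}. Also $\tr(R^{\pm1}\sH)=\tr(R^{\mp1}\sI)=\Delta_b$. By Lemma \ref{lem:R}, this reads
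\[
1+(3d+1)(1-p)+(3d+2)(\lambda_a+\lambda_{c_0}+\xi^{\mp1}\lambda_{c_1}+\xi^{\pm1}\lambda_{c_2})+(3d+3)p=3d+1 .
\]
We obtain $\lambda_{c_1}=\lambda_{c_2}$ and the second equation in \eqref{eq:linear}. Using \eqref{eq:linear} and $3d\sum_l\theta_{d_l}^{\pm1}=-6d-3$, we find
\[
\Xi_b=39dp,\qquad \tr(R^{2}\sH)=\tr(R^{-2}\sH)=d^2+3dp .
\]

Finally take $n=b$. Then $\eta$ and $\eta'$ are multiples of the vertex, by scalars $k$ and $k'$, and $\Xi_b=kk'\Delta_b$. Closing $\eta$ or $\eta'$ with a vertex gives a Hopf link whose components are joined by a short edge. As a spatial graph, this is the closure of $R^{\pm2}\sH$. Since $\theta_b=R_b=1$, the value of a diagram labelled by $b$ is unchanged by curls and by twisting two edges at a vertex, so it depends only on the spatial graph. Hence $k\Delta_b=k'\Delta_b=d^2+3dp$. With $y=3dp$ and $\Delta_b=d^2$, we get $13d^2y=(d^2+y)^2$. Since $11d^2=1+d^4$, this is $(y-1)(y-d^4)=0$.
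\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
Put
\[
Y=\sI+\tfrac1{3d}\sE,\qquad X=r(Y)-Y=\sum_mx_mP_m,\qquad e=p-\tfrac1{3d}.
\]
We show that $X=0$. By Lemma \ref{lem:linear},
\begin{equation}
\label{eq:x}
x_0=0,\qquad x_b=x_{d_l}=-e,\qquad x_{c_1}=x_{c_2}=\frac{7d+1}{3d+2}\,e,\qquad x_a+x_{c_0}=\frac{7d-1}{3d+2}\,e .
\end{equation}
In particular $\langle Y,Y\rangle-\langle r(Y),Y\rangle=-\langle X,Y\rangle=d^2e$. We have $RY=Y$, so \eqref{eq:hexagon} gives $\langle R\,r(Y),r(Y)\rangle=\langle r(Y),Y\rangle$. Expanding the squares, we obtain
\begin{equation}
\label{eq:quadratic}
\tr(X^2)=2d^2e,\qquad \tr(RX^2)=d^2e .
\end{equation}
The unknowns $x_a$ and $x_{c_0}$ cancel in the difference. By Lemma \ref{lem:R} and \eqref{eq:x},
\[
d^2e=\sum_m\Delta_m(1-R_m)x_m^2=3(3d+2)x_{c_1}^2+(21d+3)e^2=\frac{3(7d+1)(10d+3)}{3d+2}\,e^2 .
\]
Suppose that $e\neq0$. As $d^3=10d+3$, we get $3dp=1+\frac{3d+2}{7d+1}$. This number lies strictly between $1$ and $2$, contrary to Lemma \ref{lem:linear}. Hence $e=0$ and $X=x_a(P_a-P_{c_0})$. The first equation in \eqref{eq:quadratic} now gives $x_a=0$.

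Define a unital multiplication on $A$ whose components $b\ot b\to b$ and $b\ot b\to\one$ are the vertex and $\frac1{3d}$ times the cap. Associativity for $b^{\ot3}\to\one$ is the rotation invariance of the vertex. Associativity for $b^{\ot3}\to b$ is the identity $r(Y)=Y$. The algebra is commutative because $R_0=R_b=1$. It is connected, its pairing $A\ot A\to\one$ is nondegenerate, and $\dim A\neq0$. So its category of modules is semisimple \cite[Theorem 3.3]{KiO02}, and $A$ is \'etale.
\end{proof}

\section{Recognition of the Haagerup center}
\label{sec:recognition}

\subsection{The Lagrangian algebra}

Once $A$ is available, we condense a second time, as in \cite{Rie26,EvR26}.

\begin{prop}
\label{prop:lagrangian}
There is a pseudo-unitary fusion category $\cD$ with the fusion rules \eqref{eq:HI} such that $\cC\cong Z(\cD)$ as ribbon categories.
\end{prop}

\begin{proof}
The category $\cC_A^0$ of local $A$-modules has Frobenius--Perron dimension nine \cite[Corollary 3.32]{DMNO13}, so it is pointed \cite[Proposition 8.32]{ENO05}. Its nontrivial simple objects have dimension $3d+2$ in $\cC$ and do not contain the unit. Hence their underlying objects belong to $\cG$. Their twists are cube roots of unity, so the group is $\Z_3^2$. The Gauss sum of $\cC_A^0$ is positive, like that of $\cC$ \cite[Theorem 4.5]{KiO02}. The anisotropic form on $\Z_3^2$ has Gauss sum $-3$. So there is an isotropic line.

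This line defines a Lagrangian algebra $L\cong0\oplus b\oplus2g$ of $\cC$, with $g\in\cG$. Put $\cD=\cC_L$. Then $\cC\cong Z(\cD)$, and the forgetful functor is $F=L\ot-$ \cite[Section 4]{DMNO13}. The category $\cD$ is pseudo-unitary of dimension $3(3d+2)=3+3d^2$. Its positive spherical structure induces the ribbon structure of $\cC$. Its complexified fusion ring is isomorphic to $\End(L)\cong\C\oplus\C\oplus M_2(\C)$ \cite[Theorem 2.13]{Ost15}. So it is noncommutative of rank six.

The subcategory $(\cC_A^0)_L$ has three simple objects $\one,\alpha,\alpha^2$. As objects of $\cC$ they do not contain $d_1$, so they do not occur in $F(d_1)$. Moreover $\End F(d_1)\cong\Hom(d_1,L\ot d_1)$ has dimension three. Hence $F(d_1)$ is the sum of the three other simple objects. Their dimensions have sum $3d$ and sum of squares $3d^2$, so each equals $d$.

As $d^2=1+3d$ and $d$ is irrational, a product of two of these objects has one invertible summand and three noninvertible ones. In particular $\Z_3$ permutes the three objects freely, on either side. One of them, $\rho$, is self-dual. Noncommutativity forces $\alpha\rho\cong\rho\alpha^2$. Conjugation by $\alpha$ then fixes $\rho^2$ and permutes the three objects transitively. This gives \eqref{eq:HI}.
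\end{proof}

\subsection{The associators}

The next proposition is close to known results. Equations \eqref{eq:B-rotation} and \eqref{eq:B-inverse} below are those of Izumi \cite{Izu01} and of Evans and Gannon \cite{EvG17}, who work with systems of endomorphisms. See also \cite[Theorem 6.1]{ArhII} for unitary categories and \cite{Ver24} for a computer classification. We need the statement for an abstract category without unitarity, a point discussed in \cite[Remark 11.2]{ArhI}, so we give a proof. We replace the higher equations of \cite{EvG17} by the evaluation of one trivalent graph, in the manner of \cite{MPS17}.

\begin{prop}
\label{prop:HI}
Let $\cD$ be a pseudo-unitary fusion category with the fusion rules \eqref{eq:HI}, whose center has the modular data \eqref{eq:S} and \eqref{eq:T}. Then $\cD$ is equivalent to $\cH_2$ or to $\cH_3$.
\end{prop}

\begin{proof}
The categories $\cH_2$ and $\cH_3$ satisfy the hypotheses and are inequivalent. So it suffices to show that there are at most two possibilities for $\cD$.

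\emph{Step 1: indicators.} For $k\neq0$ we have $\Delta_k\in3d+\Z$, so $F(k)$ has three noninvertible summands. It is invariant under conjugation by $\alpha$, so it contains $\rho$ exactly once. By \eqref{eq:FS-center} and \eqref{eq:gamma}, $\nu_2(\rho)=\nu_3(\rho)=1$. The associator of the pointed part is classified by the cube root of unity $\nu_3(\alpha)$, and $\nu_{39}(\alpha)=\nu_3(\alpha)^{13}$. Since $\theta^{39}=1$, formula \eqref{eq:FS-center} gives $\nu_{39}(\alpha)=1$. So this associator is trivial.

\emph{Step 2: bases.} Choose objects $\alpha_g$, $g\in\Z_3$, with associative isomorphisms $\alpha_g\alpha_h\to\alpha_{g+h}$. Since $H^2(\Z_3,\C^\times)=0$, there are isomorphisms $\rho\alpha_g\to\alpha_{-g}\rho$ compatible with them. These are the only two coherence conditions for rewriting words into the form $\alpha_g\rho^n$. Passing to an equivalent strict category, we may assume that all these isomorphisms are identities. We write $X(f)$ for $\id_X\ot f$, and we omit identity factors on the right.

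By Step 1, $\rho$ is an unoriented strand with a rotation invariant vertex. Let $s$ and $s'$ be the cup and the cap divided by $\sqrt d$. Let $t\colon\rho\to\rho^2$ and $t'\colon\rho^2\to\rho$ be given by the vertex, normalized by $t't=1$. We have $\alpha_h(s)=\psi(h)s$ for a character $\psi$. Applying $\alpha_h$ to $s'\rho(s)=1/d$ gives $\psi^2=1$, so $\psi=1$.

Define $t_g\colon\alpha_g\rho\to\rho^2$ and $t'_g\colon\rho^2\to\alpha_g\rho$ by $t_{2h}=\alpha_h(t)$ and $t'_{2h}=\alpha_h(t')$. Then $ss'+\sum_gt_gt'_g=1$, and
\begin{equation}
\label{eq:bend}
\begin{gathered}
t'_g\rho(s)=\rho(t'_{-g})s=d^{-1/2}t_g,\qquad \rho(s')t_g=s'\rho(t_{-g})=d^{-1/2}t'_g,\\
\rho(t_{-g})s=t_gs,\qquad s'\rho(t'_{-g})=s't'_g .
\end{gathered}
\end{equation}
For $g=0$ these are planar isotopies, and the other cases follow by applying $\alpha_h$. Naturality gives $\rho^2(f)t_g=t_g\rho(\alpha_{-g}(f))$ and $\rho(f)t'_g=t'_g\rho^2(\alpha_g(f))$.

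If $i-j=m+n=k$, then $t'_it'_j\rho(t_m)t_n$ is a scalar endomorphism of $\alpha_k\rho$. It is unchanged by applying $\alpha_h$, so it depends only on $k$ and $u=j+m$. We write
\[
t'_it'_j\rho(t_m)t_n=B(k,u).
\]
The identity morphisms and the translates of $s$ and $t_g$ form bases of all the multiplicity spaces of $\cD$. In these bases, the associators involving an invertible factor are trivial. The others are translates of the changes of basis in $\Hom(X,\rho^3)$, for $X$ simple. These are given by $B$, by \eqref{eq:bend} and by $s'\rho(s)=1/d$. Hence $B$ determines $\cD$.

\emph{Step 3: symmetries.} By \eqref{eq:bend} and naturality,
\[
\rho(t'_m)t_j=\sqrt d\,\rho(t'_m)t'_j\rho(s)=\sqrt d\,t'_j\rho\big(\rho(t'_{m+2j})s\big)=t'_j\rho(t_{j-m}).
\]
With the same indices as above, it follows that
\begin{equation}
\label{eq:inverse-entry}
t'_n\rho(t'_m)t_jt_i=B(k-u,-u).
\end{equation}
Next,
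\[
B(k,u)=s'\rho(t'_i)\rho(t'_j)\rho^2(t_m)\rho(t_n)s=s'\,t'_{-i}\rho(t'_j)t_{-n}t_{n-m}\,s .
\]
Evaluating the middle factor by \eqref{eq:inverse-entry}, we get
\begin{equation}
\label{eq:B-rotation}
B(k,u)=B(-u,k-u).
\end{equation}
In particular \eqref{eq:inverse-entry} equals $B(u,k)$. Inserting $ss'+\sum_gt_gt'_g$ in the pairing of the vectors $\rho(t_m)t_{k-m}$ with their duals now gives
\begin{equation}
\label{eq:B-inverse}
\sum_uB(u+j,k)B(k,u)=\delta_{j,0}-d^{-1}\delta_{k,0}.
\end{equation}

\emph{Step 4: the solutions.} By \eqref{eq:B-rotation}, the rows of $B$ are $(w,x,y)$, $(x,y,z)$ and $(y,z',x)$ for some scalars $w,x,y,z,z'$. For $k=1$, equation \eqref{eq:B-inverse} gives
\begin{equation}
\label{eq:z}
x^2+y^2+zz'=1,\qquad (x+y)(z+z')=-2xy,\qquad (x-y)(z-z')=0 .
\end{equation}
The endomorphism $K=t'\rho(t)$ of $\rho^2$ consists of two strands joined by a rung. It has eigenvalue $1$ on the unit summand and eigenvalues $w,x,y$ on the others. The closure of $K$ contains a tadpole, and that of $K^2$ reduces to a circle by removing bigons. The closure of $K^3$ is a triangular prism, and each of its two triangles equals $w$ times the vertex. Hence $\tr K=0$, $\tr K^2=d$ and $\tr K^3=dw^2$. With $\delta=1/d$, this means
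\[
w+x+y=-\delta,\qquad w^2+x^2+y^2=1-\delta,\qquad w^3+x^3+y^3=w^2-\delta .
\]
Since $\delta^2=1-3\delta$, Newton's identities show that $w,x,y$ are the roots of $T^3+\delta T^2-\delta T-w^2/3$.

If $w=0$, then $x+y=xy=-\delta$ and $x\neq y$. So \eqref{eq:z} gives $z=z'=-1$ and $x^2+y^2=0$, whereas $x^2+y^2=1-\delta$. Hence $w\neq0$, and
\[
w^2+(\delta-\tfrac13)w-\delta=0 .
\]
Each of the two values of $w$ determines the unordered pair $\{x,y\}$. As $xy=w/3\neq0$, equations \eqref{eq:z} determine $\{z,z'\}$, and one of the two pairs has equal entries. Replacing $\alpha$ by $\alpha^2$ exchanges $x$ with $y$ and $z$ with $z'$. Thus $w$ determines $\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:category}]
Let $\cC$ have Haagerup fusion rules. By Proposition \ref{prop:data}, either $\cC$ or its conjugate under $\sigma^{-1}$ has the modular data \eqref{eq:S} and \eqref{eq:T}. By Propositions \ref{prop:lagrangian} and \ref{prop:HI}, that category is ribbon equivalent to $Z(\cH_2)\cong Z(\cH_3)$. Finally $Z(\cH_3)$ and $Z(\cH_3)^\sigma$ have different global dimensions, so they are not even tensor equivalent.
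\end{proof}

\section{The weight-zero space of a holomorphic algebra}
\label{sec:holomorphic}

In this section $H$ satisfies the hypotheses of Theorem \ref{thm:holomorphic}, and $\partial=L(-1)$. By simplicity, the kernel of $\partial$ is $\C\one$.

\subsection{A current acting on the socle}

The fields of weight zero commute, since there are no negative weights. They generate a commutative vertex subalgebra, that is, a commutative algebra with derivation $\partial$. It contains $H_0$ as a finite-dimensional subalgebra. The first part of the next proof recalls facts from \cite{DoM04b,MaY13}.

\begin{lemma}
\label{lem:current}
If $H_0\neq\C\one$, there are $J\in H_1$ and a nonzero $t\in H_0$ with $J_{(0)}t=t$.
\end{lemma}

\begin{proof}
A derivation of a commutative algebra kills idempotents. So the only idempotents of $H_0$ are $0$ and $\one$, and $H_0$ is local, with maximal ideal $\mathfrak m\neq0$. The contragredient module of $H$ is simple, hence isomorphic to $H$. Thus $H$ has a nondegenerate invariant bilinear form. Put $\epsi(v)=(\one,v)$. On $H_0$ the form is $\epsi(uv)$. So $H_0$ is a Frobenius algebra, and the annihilator of $\mathfrak m$ is a line $\C t\subset\mathfrak m$.

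We have $\partial t\neq0$ and $L(1)\partial t=0$. For $J\in H_1$, invariance and skew symmetry give
\[
(\partial t,J)=-\epsi\big((\partial t)_{(1)}J\big)=\epsi(t_{(0)}J)=-\epsi(J_{(0)}t).
\]
Hence $J_{(0)}t\neq0$ for some $J$. The derivation $J_{(0)}$ of $H_0$ preserves the nilradical $\mathfrak m$, and therefore its annihilator $\C t$. It remains to rescale $J$.
\end{proof}

Let $J\in H_1$, and let $H=\bigoplus_{\mu\in\C}H^\mu$ be the decomposition into generalized eigenspaces of $J_{(0)}$. It is a grading of the vertex algebra, preserved by $L(0)$ and $\partial$. The component of $J$ in $H^0$ has the same zero mode as $J$, so we may assume $J\in H^0$.

\begin{lemma}
\label{lem:grading}
\begin{enumerate}
\item The component $\omega^0\in H^0$ of the conformal vector is a conformal vector with the same operators $L(0)$ and $L(-1)$.
\item There is a constant $M$ such that $|\mu|\leq M(n+1)$ whenever $H_n^\mu\neq0$.
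\item If $u\in H_0$ is nilpotent, then $u_{(-1)}$ is nilpotent on each $H_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since $\partial$ and $L(0)$ preserve the grading, $\omega^0_{(0)}=\partial$ and $\omega^0_{(1)}=L(0)$. Put $x=\omega^0_{(3)}\omega^0\in H_0$ and $y=\omega^0_{(2)}\omega^0$. Skew symmetry for the second product gives $y=\frac12\partial x$. For the zeroth product it gives $\frac16\partial^3x=\frac12\partial^2y$. Hence $\partial^3x=0$, so $x\in\C\one$ and $y=0$. These are the Virasoro relations.

2. Choose $M$ so that the inequality holds on a finite-dimensional bigraded complement of $C_2(H)$. For a vector $u_{(-2)}v$ of weight $n$, we have $n+1=(\operatorname{wt}u+1)+(\operatorname{wt}v+1)$. The claim follows by induction on $n$.

3. For $v\in H$, let $\mathcal R$ be the commutative algebra generated by the modes of $u$, modulo the annihilator of $v$. Then $Y(u,z)$ is a nilpotent element of $\mathcal R((z))$. So its coefficients are nilpotent in $\mathcal R$.
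\end{proof}

The hypotheses of Theorem \ref{thm:holomorphic} depend only on the vertex algebra and its grading by weight. We may therefore replace $\omega$ by $\omega^0$. Its central charge $c$ is rational \cite{DLM00}.

\subsection{Traces twisted by a derivation}

The eigenvalues $\mu$ need not be real. To obtain positive quantities we use the operator $D$ which acts on $H^\mu$ by the complex conjugate $\bar\mu$. It is a derivation of $H$ and kills the conformal vector. It is not known to be a zero mode, so we have to derive its modular behaviour. Put $Q=q^{L(0)-c/24}$ and
\[
Z(v,\tau)=\Tr_H o(v)Q,\qquad Z_D(v,\tau)=\Tr_H D\,o(v)Q .
\]

We recall Zhu's theory \cite[Sections 4 and 5]{Zhu96}, in the form of \cite[Sections 5 and 10]{DLM00}. It does not require CFT type. We use the square bracket structure $Y[u,w]=Y(\e^{wL(0)}u,\e^w-1)$. Let $\wp$ be the Weierstrass function of the lattice $\Lambda=2\pi\ii(\Z+\tau\Z)$, and let $\widehat E_{2l}$ be its Eisenstein series, with $\widehat E_2=-E_2/12$. A \emph{block} is a function $\Phi(v,\tau)$, linear in $v\in H$ and holomorphic in $\tau$, with two properties:
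\begin{itemize}
\item[(B1)] the residues at $w=0$ of $\Phi(Y[u,w]v,\tau)$ and of $\wp(w)\Phi(Y[u,w]v,\tau)$ vanish;
\item[(B2)] $\Phi(L[-2]v,\tau)=q\frac{\mathrm d}{\mathrm dq}\Phi(v,\tau)+\sum_{l\geq1}\widehat E_{2l}(\tau)\Phi(L[2l-2]v,\tau)$.
\end{itemize}
The group $\mathrm{SL}_2(\Z)$ acts on such functions, with weight $k$ on the vectors of $L[0]$-weight $k$, and it preserves each of the two conditions. The blocks are spanned by the trace functions of the simple modules. In our case they are the multiples of $Z$. Since $Z(\one,\ii)>0$, it follows that
\begin{equation}
\label{eq:Z-modular}
Z(v,-1/\tau)=\tau^kZ(v,\tau)\qquad\text{if }L[0]v=kv .
\end{equation}
In particular $Z(v,\tau)=0$ for odd $k$.

Let $\Phi$ be holomorphic in $\tau$ and satisfy (B2). For $u,v\in H$ with $Du=\delta u$, let $f(w)$ be the elliptic function with Laurent expansion $Z(Y[u,w]v,\tau)$. We say that $\Phi$ has \emph{type} $(s_1,s_2)$ if the following holds for all such $u$ and $v$. The series $\Phi(Y[u,w]v,\tau)$ is the expansion at $0$ of a meromorphic function with poles in $\Lambda$, which increases by $s_1\delta f$ under $w\mapsto w+2\pi\ii$ and by $s_2\delta f$ under $w\mapsto w+2\pi\ii\tau$. By the residue theorem, a function of type $(0,0)$ is a block.

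\begin{lemma}
\label{lem:type}
The series $Z_D(v,\tau)$ converge on the upper half-plane, and $Z_D$ has type $(0,-1)$.
\end{lemma}

\begin{proof}
Let $u_n$ be the mode of $u$ which lowers the weight by $n$. Then $[D,u_n]=\delta u_n$ and $[u_n,v_{-n}]=\sum_{m\geq0}\frac{n^m}{m!}o(u[m]v)$. Put $A_n=\Tr u_nv_{-n}Q$ and $B_n=\Tr Du_nv_{-n}Q$. Cyclicity of the trace gives, as formal series,
\begin{equation}
\label{eq:cyclic}
\Tr v_{-n}u_nQ=q^nA_n,\qquad \Tr Dv_{-n}u_nQ=q^n(B_n-\delta A_n).
\end{equation}
Consequently
\begin{equation}
\label{eq:recursion}
(1-q^n)A_n=\sum_m\frac{n^m}{m!}Z(u[m]v),\qquad (1-q^n)B_n=\sum_m\frac{n^m}{m!}Z_D(u[m]v)-\delta q^nA_n .
\end{equation}
Put $x=\e^w$. By associativity, the two-point series $f=\sum_nA_nx^{-n}$ and $f_D=\sum_nB_nx^{-n}$ have the expansions $Z(Y[u,w]v)$ and $Z_D(Y[u,w]v)$ at $w=0$, coefficientwise in $q$. By \eqref{eq:recursion},
\begin{equation}
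\label{eq:two-point}
f_D=B_0+\sum_m\frac{Z_D(u[m]v)}{m!}\sum_{n\neq0}\frac{n^mx^{-n}}{1-q^n}-\delta\sum_m\frac{Z(u[m]v)}{m!}\sum_{n\neq0}\frac{n^mq^nx^{-n}}{(1-q^n)^2}.
\end{equation}
The sums over $m$ are finite. The sums over $n$ converge for $1<|x|<|q|^{-1}$ and extend to meromorphic functions of $w$ with poles in $\Lambda$.

For $\delta=0$, equation \eqref{eq:two-point} is Zhu's recursion. Applied to the conformal vector, it gives (B2) for $Z_D$. In general, the last term of \eqref{eq:two-point} involves only $Z$, and so does $Z_D(u[0]v)=\delta A_0$. Hence $Z_D$ satisfies (B1) up to convergent series.

By $C_2$-cofiniteness, the quotient of $H\ot\C[E_4,E_6]$ by the relations (B1) is generated over $\C[E_4,E_6]$ by finitely many vectors $v_i$ \cite[Lemma 5.2]{DLM00}. By (B2), the vector $y$ of power series $q^{c/24}Z_D(v_i)$ then satisfies a system $q\,y'=\mathsf A(q)y+\mathsf b(q)$, with $\mathsf A$ and $\mathsf b$ holomorphic in the unit disc. Formal solutions of such a system converge in the disc. This proves the convergence.

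Now \eqref{eq:two-point} shows that $f_D$ is a meromorphic function of $x\in\C^\times$. By locality, on $|q|<|x|<1$ it is given by the trace with the two fields in the opposite order. So \eqref{eq:cyclic} gives $f(x)=f(x/q)$ and $f_D(x)=f_D(x/q)-\delta f(x/q)$. This is the asserted type.
\end{proof}

\begin{lemma}
\label{lem:cocycle}
Define $G(v,\tau)=\tau^{-k}Z_D(v,-1/\tau)$ for $L[0]v=kv$. There is a constant $C$ such that
\[
\e^{2\pi\ii c/24}G(v,\tau+1)-G(v,\tau)=Z_D(v,\tau)+C\,Z(v,\tau).
\]
\end{lemma}

\begin{proof}
Since $D$ commutes with $L[0]$, types can be tested on $L[0]$-homogeneous vectors $u,v$, of total weight $k$ say. Then $G(Y[u,w]v,\tau)$ is the expansion of $\tau^{-k}f_D(w/\tau,-1/\tau)$. By Lemma \ref{lem:type} and \eqref{eq:Z-modular}, $G$ has type $(1,0)$. For $\e^{2\pi\ii c/24}G(\cdot,\tau+1)$, the increment is therefore $\delta f$ along $2\pi\ii$ and zero along $2\pi\ii(\tau+1)$. So its type is $(1,-1)$. Subtracting $G$ and $Z_D$ leaves a function of type $(0,0)$, which is a multiple of $Z$.
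\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holomorphic}]
Suppose that $H_0\neq\C\one$. Take $J$ and $t$ from Lemma \ref{lem:current}, with $J$ and $\omega$ in $H^0$ as above. For a suitable multiple $u\in H_0^0$ of $L(1)J$, the vector $J'=J+u$ has $L[0]$-weight one. Write $u=-\mu_0\one+u'$ with $u'$ nilpotent. By part 3 of Lemma \ref{lem:grading}, the trace of $o(J')$ on $H_n^\mu$ is $(\mu-\mu_0)\dim H_n^\mu$. Since $Z(J',\tau)=0$, we have $\sum_\mu(\mu-\mu_0)\dim H_n^\mu=0$ for all $n$. Therefore
\[
\varphi(\tau):=Z_D(J',\tau)=\sum_{n\geq0}\varphi_nq^{n-c/24},\qquad \varphi_n=\sum_\mu|\mu-\mu_0|^2\dim H_n^\mu\geq0 .
\]
Moreover $\varphi_0>0$, because $\one\in H_0^0$ and $t\in H_0^1$.

By Lemma \ref{lem:cocycle}, the holomorphic function
\[
P(\tau)=q^{c/24}\big(\tau^{-1}\varphi(-1/\tau)-\tau\varphi(\tau)\big)
\]
has period one. Let $0\leq\operatorname{Re}\tau\leq1$ and $y=\operatorname{Im}\tau\geq1$. Put $y'=|\tau|^2/y\in[y,y+1]$. By part 2 of Lemma \ref{lem:grading}, $\varphi_n=O\big((n+1)^2\dim H_n\big)$. For every $\epsi>0$ we obtain, using \eqref{eq:Z-modular},
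\[
|\varphi(-1/\tau)|\leq\varphi(\ii/y')=O\Big(y^2Z\Big(\one,\frac{\ii}{(1+\epsi)y'}\Big)\Big)=O\big(y^2\e^{2\pi(1+\epsi)yc/24}\big).
\]
Taking $\epsi$ small gives $P(\tau)=O(\e^{\pi y})$. So the Laurent expansion of $P$ in $q$ has no negative powers, and $P$ is bounded as $y\to\infty$. At $\tau=\ii y$ this says
\[
\varphi(\ii/y)=\big(-\varphi_0y^2+O(y)\big)\e^{2\pi yc/24}.
\]
The left-hand side is nonnegative, and the right-hand side is negative for large $y$. This is a contradiction.
\end{proof}

\section{The classification}
\label{sec:classification}

Throughout this section, $V$ is a strongly rational vertex operator algebra with Haagerup fusion rules. By Theorem \ref{thm:category}, $\Rep(V)$ is $Z(\cH_3)$ or $Z(\cH_3)^\sigma$. Let $X_i$ and $h_i$ be the character and the lowest weight of the simple module labelled $i$. Let $m_i\geq0$ be the dimension of its subspace of weight $h_{\min}$.

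\subsection{Positivity}

The first paragraph of the next proof is the usual argument on minimal weights, as in \cite[Proposition 3.10]{MoR24} and \cite[Proposition 2.5]{GaR26}.

\begin{prop}
\label{prop:positive}
We have $c\in8\Z$ and $\tilde c\in8\Z_{>0}$. If $\Rep(V)\cong Z(\cH_3)$, then $V$ is positive. If $\Rep(V)\cong Z(\cH_3)^\sigma$, then $h_{\min}=h_b$ is a negative integer.
\end{prop}

\begin{proof}
Let $S'$ be $S$ or $\sigma(S)$ according to the case, so that $X(-1/\tau)=\pm S'X(\tau)$. Let $\tau\to\ii\infty$. The nonzero vector $\pm S'(m_i)_i$ is a limit of positive vectors, so its entries are nonnegative. The matrix $S'$ has a strictly positive row $j$, with $j=0$ in the first case and $j=b$ in the second. Pairing with this row gives $\pm m_j>0$. So the sign is positive, and $h_{\min}=h_j\in\Z$. The relation $(ST)^3=\id$ then gives $c\in8\Z$, and hence $\tilde c\in8\Z$. If $\tilde c\leq0$, then $X_0(\ii y)$ would be bounded as $y\to0$, although $V$ is infinite-dimensional.

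It remains to show that $h_{\min}=0$ implies that $V$ is positive. In the second case this rules out $h_b=0$. So suppose that $h_{\min}=0$.

For $g\in\{a,c_0\}$, both categories contain a Lagrangian algebra $0\oplus b\oplus2g$ with trivial twist. It defines a simple extension $H$ of $V$ without negative weights. The $H$-modules of finite length over $V$ are the local modules of this algebra, hence direct sums of copies of $H$ \cite[Theorem 3.2 and Remark 3.3]{HKL15}, \cite{CKM24}. The algebra $H$ is $C_2$-cofinite, being a finite sum of simple $V$-modules \cite{ABD04}. Since $V$ is regular \cite{ABD04} and has finite fusion rules, every weak $H$-module is a sum of submodules of finite length over $V$ (compare the proof of \cite[Theorem 12.3]{ArhI}). So $H$ is rational, with a single simple module.

Theorem \ref{thm:holomorphic} gives $H_0=\C\one$. Thus $h_b$, $h_a$ and $h_{c_0}$ are positive. The other eight lowest weights are nonnegative and not integers, so they are positive as well.
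\end{proof}

\subsection{The conjugate category is not realized at $\tilde c=8$}

Let $M_k^{\pm}$ be the space of forms $\sum_nC(n)q^n$ in $M_k(\Gamma_0(13),\chi)$ such that $C(n)=0$ whenever $\chi(n)=\mp1$.

\begin{lemma}
\label{lem:plus}
The coefficients of every element of $M_4^+$ satisfy
\[
C(13)=74\,C(0)+26\,C(1),\qquad C(26)=522\,C(0)+117\,C(1).
\]
\end{lemma}

\begin{proof}
The space $M_4(\Gamma_0(13),\chi)$ has dimension four and equals $M_4^+\oplus M_4^-$. For even $k\geq2$, the space $M_k^\pm$ contains Hecke's Eisenstein series \cite{BrB03}
\[
\mathcal E_k^\pm=1+\frac2{L(1-k,\chi)}\sum_{n\geq1}\sum_{m\mid n}m^{k-1}\big(\chi(m)\pm\chi(n/m)\big)q^n .
\]
Here $L(-1,\chi)=-2$ and $L(-3,\chi)=58$. The space $M_4^\pm$ also contains the Serre derivative $\mathcal F^\pm=13E_2(13\tau)\mathcal E_2^\pm-6q\frac{\mathrm d}{\mathrm dq}\mathcal E_2^\pm$. We compute
\[
\begin{array}{c|cccc}
 & C(0)&C(1)&C(13)&C(26)\\ \hline
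29\,\mathcal E_4^+&29&2&2198&15372\\
\mathcal F^+&13&-14&598&5148
\end{array}
\]
For $29\,\mathcal E_4^-$ and $\mathcal F^-$, the pair $(C(0),C(2))$ is $(29,-14)$ and $(13,2)$. So both spaces have dimension two, and the table describes a basis of $M_4^+$. Both rows satisfy the two relations.
\end{proof}

\begin{prop}
\label{prop:conjugate}
If $\Rep(V)\cong Z(\cH_3)^\sigma$, then $\tilde c\geq16$.
\end{prop}

\begin{proof}
Otherwise $\tilde c=8$ and $c=8-24k$ with $k=-h_b\geq1$, by Proposition \ref{prop:positive}. The vector $Y=\eta^8X$ is a holomorphic modular form of weight four for the matrices $\sigma(S)$ and $\operatorname{diag}\sigma(\theta)$. Its vacuum component is
\begin{equation}
\label{eq:vacuum}
Y_0=\sum_{j\geq1}y_jq^j=q^k\big(1+(\dim V_1-8)q+\cdots\big).
\end{equation}
Put $m=m_b\geq1$ and $m'=m_a+m_{c_0}\geq0$. Let $n$ be the coefficient of $q^{1/13}$ in $Y_{d_1}$. This is the lowest possible exponent, so $n$ is a nonnegative integer.

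By \eqref{eq:S}, the span of $F=Y_b+Y_0$ and of the $Y_g$, $g\in\cG$, is stable under $\mathrm{SL}_2(\Z)$. The translation $\tau\mapsto\tau+3$ acts trivially on it, hence so does its normal closure $\Gamma(3)$. Thus $F$ lies in $M_4(\Gamma_0(3))$, and $F=uE_4(\tau)+u'E_4(3\tau)$ for some $u,u'$. The constant terms of $F$ and of $\tau^{-4}F(-1/\tau)=\frac13(F+2\sum_gY_g)$ give
\[
u+u'=m,\qquad u+\frac{u'}{81}=\frac{m+2m'}3 .
\]
Hence $240u=78m+162m'$, and
\[
Y_b+Y_0=m+(78m+162m')(q+9q^2)+O(q^3).
\]

Next put $F_0=Y_b-Y_0$ and $F_{\pm l}=Y_{d_l}$. For $l\in\Z_{13}$ we have
\[
F_l(\tau+1)=\zeta^{l^2}F_l(\tau),\qquad F_l(-1/\tau)=\tau^4\beta\sum_{j\in\Z_{13}}\zeta^{-2lj}F_j(\tau).
\]
This is the Weil representation of the form $l^2/13$. By \cite[Theorem 5]{BrB03}, the sum $\sum_lF_l(13\tau)$ belongs to $M_4^+$. It has $C(0)=m$ and $C(1)=2n$. So Lemma \ref{lem:plus} gives
\[
Y_b-Y_0=m+(74m+52n)q+(522m+234n)q^2+O(q^3).
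\]
Subtracting, we find
\[
y_1=2m+81m'-26n,\qquad y_2=9y_1+72m+117n .
\]
In particular $y_2\geq72$. By \eqref{eq:vacuum}, this forces $k=1$ and $y_1=1$. Then $m'$ is odd, so $26n\geq82$ and $n\geq4$. Therefore
\[
\dim V_1=8+y_2\geq557 .
\]
But $V_1$ is reductive of rank at most $\tilde c=8$, so its dimension is at most $248$. This is a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:category} and Proposition \ref{prop:conjugate}, $\Rep(V)$ is ribbon equivalent to $Z(\cH_3)$. By Proposition \ref{prop:positive}, $V$ is positive and $c=\tilde c=8$. Theorem \ref{thm:arhancet} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:positive}]
The two categories of Theorem \ref{thm:category} are not tensor equivalent. So $\Rep(V)$ is ribbon equivalent to $Z(\cH_3)$. Apply Proposition \ref{prop:positive} and Theorem \ref{thm:arhancet}.
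\end{proof}

\begin{remark}
We do not classify the algebras with $\tilde c=16$. Nor do we decide whether $Z(\cH_3)^\sigma$ has a strongly rational realization. Evans and Riesen \cite{EvR26} have announced a regular algebra $E_3$ of central charge $-48$, not of CFT type, whose module category has the modular data of $Z(\cH_3)^\sigma$. They leave open the comparison with the center of an independently prescribed Haagerup--Izumi category. Granting their result, Theorem \ref{thm:category} settles this for $E_3$: its module category is $Z(\cH_3)^\sigma$.
\end{remark}

\end{document}
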